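\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A'}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\H{\mathbb H}
\def\eps{\varepsilon}

\begin{document}

\title{Mateable maps for Fuchsian groups with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mateable map for a Fuchsian group $\Gamma$ is an expansive Markov covering of the circle, made of finitely many elements of $\Gamma$, whose grand orbits are the orbits of $\Gamma$. Mj and Mukherjee found such maps for punctured spheres, and asked whether there are any others. We construct one for every lattice with a cusp, whatever its genus and torsion, and in every degree $d\ge 2$. Our maps generate all the one-sided germs of $\Gamma$. It follows that the group of piecewise $\Gamma$ homeomorphisms of the circle is conjugate to a Thompson-like group which does not depend on $\Gamma$.
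\end{abstract}

\maketitle

\section{Introduction}

In \cite{BS}, Bowen and Series replaced the action of a lattice $\Gamma\subset\mathrm{PSL}(2,\R)$ on $S^1$ by a single Markov map with finitely many M\"obius pieces. Their map is usually discontinuous. Mj and Mukherjee \cite{MM1} showed that when such a map is continuous, it can be used to combine $\Gamma$ with a complex polynomial. They call a continuous map $A:S^1\to S^1$ a {\em mateable map} for $\Gamma$ if
\begin{enumerate}
\item $S^1$ is a finite union of closed arcs on each of which $A$ agrees with an element of $\Gamma$, and these elements generate $\Gamma$;
\item $A$ is an expansive covering of degree $d\ge 2$, i.e.\ it is topologically conjugate to $t\mapsto dt$ on $\R/\Z$;
\item the grand orbits of $A$ are exactly the orbits of $\Gamma$;
\item the maximal arcs as in (1) form a Markov partition for $A$; and
\item at a point of period $n$, the two one-sided derivatives of $A^n$ agree.
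\end{enumerate}
Here $x$ and $y$ are in the same {\em grand orbit} if $A^mx=A^ny$ for some $m,n\ge0$. The endpoints of the maximal arcs are the {\em break points} of $A$. It is proved in \cite{MM1} that a mateable map of degree $d$, extended canonically into the disk, can be conformally mated with any polynomial in the hyperbolic component of $z^d$.

Continuity is hard to reconcile with (1) and (3). The examples in \cite{MM1} are the Bowen--Series and higher Bowen--Series maps of punctured spheres, possibly with one or two cone points of order two. Under further combinatorial hypotheses on $A$, it is shown there that nothing else occurs. The factor Bowen--Series maps of \cite{MM3} allow a cone point of higher order, but the genus is again zero. Mj and Mukherjee ask whether there are other mateable maps; see \cite{MM1} and the survey \cite{MM2}. We know of no published example of positive genus.

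\vskip 12pt

We answer this question as follows.

\begin{thmA}
Every lattice in $\mathrm{PSL}(2,\R)$ which is not cocompact admits a mateable map.
\end{thmA}

Condition (3) concerns points, and our maps have the corresponding property for germs. Say that $A$ {\em generates} if, for every $\gamma\in\Gamma$, the circle is a finite union of closed arcs on each of which $A^n\gamma=A^m$ for some $m,n$. We can also prescribe the degree.

\begin{thmAp}
Let $\Gamma\subset\mathrm{PSL}(2,\R)$ be a lattice which is not cocompact, and let $d\ge2$. Then $\Gamma$ admits a mateable map of degree $d$ which generates.
\end{thmAp}

The finiteness in (1) and in the definition of generation has the following consequence, which is much stronger than orbit equivalence. Let $\mathrm{PW}(\Gamma)$ be the group of homeomorphisms of $S^1$ with finitely many pieces, each in $\Gamma$.

\begin{corollary}\label{PL}
For $\Gamma$ and $d$ as in Theorem A', the group $\mathrm{PW}(\Gamma)$ is topologically conjugate to the group of all homeomorphisms of $\R/\Z$ with finitely many pieces, each of the form $t\mapsto d^at+b$ with $a\in\Z$ and $b\in\Z[1/d]$.
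\end{corollary}

Indeed, in a coordinate with $A(t)=dt$ these affine maps are precisely the branches of the $A^{-n}A^m$. For $\Gamma=\mathrm{PSL}(2,\Z)$ and $d=2$ such a conjugacy is classical; compare the piecewise projective model of Thompson's group in \cite{CFP}.

\begin{remark}
Theorem A' needs a cusp. If $A$ generates, its graph on a free orbit is a tree which is bilipschitz to a Cayley graph of $\Gamma$, so $\Gamma$ is virtually free.
\end{remark}

Two of our tools are adapted from elsewhere. The move in Lemma~\ref{insert} is a Nielsen move, of the kind used for graphings by Gaboriau \cite{Gaboriau} and for subshifts by Franks \cite{Franks}. Splicing M\"obius maps at points where they agree is familiar from Monod's piecewise projective groups \cite{Monod}.

\vskip 12pt

In \S~2 we build a continuous generating map. In \S~3 we adjust its degree, and in \S~4 we arrange condition (4). Finally, \S~5 contains examples, and shows that in positive genus the derivative of a mateable map must jump.

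\section{Removing discontinuities}

Fix $\Gamma$ as in Theorem A. Every orbit in $S^1$ is dense. The stabilizer of a point is trivial or infinite cyclic, and the point is a {\em cusp} if its stabilizer is parabolic. There are finitely many orbits of cusps.

The argument runs as follows. An ideal tessellation gives a generating map $B$ with finitely many discontinuities. Next to each discontinuity we alter $B$ on a short arc $J$, composing it with a map which stretches $B(J)$ across the gap. If the stretching map is built only from germs of $B$ {\em outside} $J$, the alteration can be undone using the new map, which therefore still generates. The main point is that such stretching maps exist with finitely many pieces.

\vskip 12pt

It is convenient to allow other domains than $S^1$. A {\em $\Gamma$-curve} is a compact oriented $1$-manifold $Y$ cut into finitely many closed arcs, each identified with an arc of $S^1$ by an orientation preserving chart, so that the two images of each cut point are in the same $\Gamma$-orbit. Every point of $Y$ thus determines an orbit, its {\em type}. Each type is dense in $Y$.

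An interior point $y$ has a right {\em side} $y^+$ and a left side $y^-$, and a boundary point has one side. The sides of an arc $[a,b]$ are $a^+$, $b^-$ and both sides of its interior points. These sets form a basis for a compact Hausdorff topology on the set of sides. A {\em germ} from a side $\xi$ to a side $\eta$ is an element of $\Gamma$ which takes $\xi$ to $\eta$ in the charts. The germs form a groupoid $G(Y)$.

A {\em $\Gamma$-map} $f:Y\to Y'$ is given by cutting $Y$ into finitely many arcs, and mapping each of them by an element of $\Gamma$ read in charts. We regard $f$ as a map on sides, with a germ $f_\xi$ at each side $\xi$. It is {\em continuous} if it takes the two sides of each interior point to the two sides of a point.

A $\Gamma$-map $B:Y\to Y$ {\em generates} if the germs $B_\xi$ generate $G(Y)$. Exactly one of these generators starts at each side, so any word in them reduces to the form
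\begin{equation}\tag{$*$}
(B^n_\eta)^{-1}B^m_\xi,\qquad B^m\xi=B^n\eta .
\end{equation}
By compactness, this definition agrees with the one in \S~1. If $B$ generates, the right sides of any one type form a single grand orbit, and so do the left sides. We call $B$ {\em thick} if every side has at least two preimages.

\vskip 12pt

Let $Y$ be a $\Gamma$-curve without boundary, and let $H\subset G(Y)$ be a subgroupoid containing the identities. A {\em path} is an orientation preserving immersion of a compact interval in $Y$, with the induced charts. An {\em $H$-embedding} of one path in another is a continuous injective $\Gamma$-map all of whose germs, read in $Y$, lie in $H$. A path is {\em small} if it $H$-embeds in every arc of $Y$. We call $H$ {\em flexible} if
\begin{itemize}
\item[(a)] every germ in $H$ extends to an $H$-embedding of a one-sided neighborhood; and
\item[(b)] every point of $Y$ is interior to a small arc.
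\end{itemize}

\begin{lemma}\label{stair}
Let $H$ be flexible, and let $I,I'$ be paths. Let $\alpha,\omega\in H$ be germs from the first and last sides of $I$ to those of $I'$. Then there is an $H$-embedding of $I$ {\em onto} $I'$ with these germs at the ends.
\end{lemma}

\begin{proof}
First we show that every path is small. By (b) and compactness it suffices to treat the union of two small subpaths $U_1,U_2$ which overlap in an arc, with $U_1$ on the left. Let $V$ be an arc of $Y$; we may shrink it so that it is small. Choose $H$-embeddings $f_i:U_i\to V$, with $f_1(U_1)$ entirely to the left of $f_2(U_2)$, and $g:V\to U_1\cap U_2$. By the intermediate value theorem $gf_i$ has a fixed point $x_i$, and $x_1<x_2$. Use $f_1$ to the left of $x_1$, then $g^{-1}$ on $[x_1,x_2]$, then $f_2$. This embeds $U_1\cup U_2$ in $V$.

Now write $I=[a,b]$. Extend $\alpha$ over $[a,a']$ and $\omega$ over $[b',b]$, with $a'<b'$ and $\alpha a'<\omega b'$. Choose $H$-embeddings
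$$f_1:I\to(\alpha a,\alpha a'),\qquad g:I'\to(a',b'),\qquad f_2:I\to(\omega b',\omega b).$$
The self-maps $\alpha^{-1}f_1$, $gf_1$, $gf_2$, $\omega^{-1}f_2$ of $I$ have fixed points $x_0<x_1<x_2<x_3$, which cut $I$ into five arcs. On these use $\alpha$, $f_1$, $g^{-1}$, $f_2$, $\omega$ in turn.
\end{proof}

\begin{lemma}\label{flex}
The groupoid $G(Y)$ is flexible. Moreover, let $B$ be thick and generating, and let $\xi$ be a side of a cusp such that $B\xi$ is not periodic. Then the groupoid $H$ generated by the $B_\eta$ with $\eta\ne\xi$ is flexible.
\end{lemma}

\begin{proof}
We prove the second statement; the first follows by the same argument with $E$ empty. Let $E=\bigcup_{n\ge0}B^{-n}\xi$, and let $E'$ be the rest of the grand orbit of $\xi$. The generators of $H$ preserve membership in $E$. By $(*)$, $H$ contains every germ between two sides outside $E$. It also contains some germ between any two sides in $E$, since both can be moved forward to $\xi$.

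A word which represents a germ at $\eta$ continues to represent the same element of $\Gamma$ near $\eta$. At nearby sides other than $\eta$, none of its letters is $B_\xi$. This proves (a). It also shows that the sets of accumulation points of $E$ and of $E'$ are invariant under all of $G(Y)$.

Now $E$ is infinite, since $B$ is onto and $\xi$ is not periodic. The side $B\xi$ has a second preimage $\xi'$. Its iterated preimages are likewise infinite in number, and they lie in $E'$ because $B\xi$ is not periodic. So $E$ and $E'$ both have accumulation points, and therefore both meet every arc.

Let $p$ be an attracting fixed point of a hyperbolic element, interior to a chart. All germs at points of the type of $p$ are in $H$. So an arc $U$ around $p$ is contracted to $p$ by iterating an $H$-embedding, and short arcs around $p$ can be $H$-embedded near any point of the same type. Hence $U$ is small. Given $y\in Y$, choose $y'$ of the same type in the interior of $U$, so that a side of $y'$ is in $E$ exactly when the corresponding side of $y$ is. There are germs in $H$ from $y^+$ to $y'^+$ and from $y^-$ to $y'^-$. By (a) they give an $H$-embedding of an arc around $y$ into $U$. This proves (b).
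\end{proof}

\begin{corollary}\label{circle}
If a $\Gamma$-curve $Y$ is a circle, some $\Gamma$-map $Y\to S^1$ is a homeomorphism.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{stair} to $G(Y\sqcup S^1)$ and to paths which go once around $Y$ and $S^1$, starting at points of the same type.
\end{proof}

We can now describe the basic move. It has a mirror image for left sides.

\begin{lemma}\label{insert}
Let $B:Y\to Y$ be thick and generating. Let $x$ be a cusp such that $Bx^+=y^+$ is not periodic. Let $w$ be a path ending at $y$, whose first side is $B^ky^+$ for some $k\ge0$. Then for arbitrarily short arcs $J=[x,x']$ there is a thick generating map $B'$ which equals $B$ outside $J$, and which maps $J$ continuously along the path $w$ followed by $B(J)$.
\end{lemma}

\begin{proof}
Let $H$ and $E$ be as in Lemma~\ref{flex}, with $\xi=x^+$. The forward orbit of $y^+$ misses $E$. So $H$ contains a germ from $y^+$ to the first side of $w$, and it contains the parabolic generator $\kappa$ which fixes $y$ and contracts its right side. Choose $V=[y,z]$ so short that $\kappa:V\to V$ is an $H$-embedding. By Lemma~\ref{stair} there is an $H$-embedding $\psi$ of $V$ onto the concatenation $wV$, with the identity germ at $z^-$.

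By compactness, $\kappa|_V$ and $\psi$ are given on finitely many arcs by fixed words in the branches of $B$, never using $B_\xi$. The sides at which these words use $B$ form a compact set which misses $\xi$. For large $n$, the arc $J=[x,x']$ which $B$ maps onto $\kappa^nV$ is disjoint from this set. Let $\kappa_n:wV\to w(\kappa^nV)$ be the identity on $w$ and $\kappa^n$ on $V$, and put
\begin{equation}\tag{$**$}
B'=\kappa_n\,\psi\,\kappa^{-n}B\quad\text{on }J .
\end{equation}
Every germ of $\kappa_n\psi\kappa^{-n}$ is a word in germs of $B$ outside $J$, and these are germs of $B'$. So the germs of $B'$ generate those of $B$. Since $B'(J)$ covers $B(J)$, the map $B'$ is thick.
\end{proof}

\vskip 12pt

Next we need a map to start from. By Epstein and Penner \cite{EP}, $\H^2$ has a locally finite $\Gamma$-invariant tessellation by finite sided ideal polygons, with finitely many orbits of polygons, whose vertices are the cusps. (If $\Gamma$ has torsion, apply their construction to a torsion-free normal subgroup of finite index and a $\Gamma$-invariant family of horoballs.) An oriented edge $e$ from $a$ to $b$ determines an arc $I_e=[a,b]$ of $S^1$. It has trivial stabilizer, since a parabolic fixes only one point.

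Let $Y_0$ be the disjoint union of one $I_e$ from each orbit. Its sides are the $\Gamma$-orbits of pairs $(e,\xi)$ with $\xi$ a side of $I_e$. The polygon adjacent to $e$ in the direction of $I_e$ cuts $I_e$ into smaller arcs $I_{e'}$. Define $B_0(e,\xi)=(e',\xi)$, where $\xi$ is a side of $I_{e'}$.

The map $B_0$ is thick, because the polygon behind $e'$ has at least two other edges. It also generates. For if $\xi$ is fixed, the orbit of $(e,\xi)$ runs through all the arcs $I_f\subset I_e$ which have $\xi$ as a side, and these shrink to a point by local finiteness. Since edges do not cross, the sequences which start at any two edges eventually coincide. This expresses every germ in the form $(*)$.

For each type $v$ of cusp, the first sides of components of $Y_0$ which have type $v$ form a nonempty finite invariant set, contained in one grand orbit. Choose a periodic one, $c_v^+$; the others all reach it. Choose a last side $c_v^-$ in the same way. From every other end of $Y_0$ delete a short arc whose two endpoints have the same type, and call what remains $Y_1$. If the deleted arcs are short enough, every orbit enters $Y_1$ in bounded time. So the first return map $B$ to $Y_1$ is a $\Gamma$-map, and it fixes each $c_v^\pm$. It generates, since a word $(*)$ can be prolonged until the common side is in $Y_1$. It is thick, since distinct $B_0$-preimages can be traced back to distinct $B$-preimages.

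We now assemble $Y_1$ into a circle. Think of its components as the edges of a directed graph whose vertices are the types of cusps. Reversing edges of the tessellation shows that each vertex has as many incoming edges as outgoing ones. Cut every component at finitely many interior cusps, including one of each type. Then glue the piece which ends at $c_v^-$ to the piece which starts at $c_v^+$, making a single edge with an interior point $c_v$. The new graph is still balanced, and the middle pieces of any one component connect all its vertices. So it has an Eulerian circuit. Gluing along this circuit gives a circle $Y$ with the same sides and germs as $Y_1$. The map $B:Y\to Y$ fixes both sides of each $c_v$, and is continuous except at finitely many cusps.

Let $x$ be a discontinuity, of type $v$. If $Bx^+\ne c_v^+$, then $Bx^+$ is not periodic and its orbit reaches $c_v^+$. Apply Lemma~\ref{insert} with a path $w$ starting at $c_v$, and with $J$ so short that it avoids the chosen fixed points and the other discontinuities. Afterwards $Bx^+=c_v^+$. In the same way we arrange that $Bx^-=c_v^-$. This removes one discontinuity and creates none. After finitely many steps, and an application of Corollary~\ref{circle}, we obtain the following.

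\begin{proposition}\label{cont}
There is a continuous generating $\Gamma$-map $A:S^1\to S^1$ which fixes a cusp. It is a covering of degree at least $2$.
\end{proposition}

Such a map is mateable, apart from the maximality required in (4).

\begin{lemma}\label{auto}
Let $A:S^1\to S^1$ be a continuous generating $\Gamma$-map of degree $d\ge2$. Then $A$ satisfies (1), (2), (3) and (5), and every point with nontrivial stabilizer is eventually periodic. At a point of least period $n$, each of the two germs of $A^n$ generates the stabilizer. At a cusp they are inverse to one another.
\end{lemma}

\begin{proof}
Conditions (1) and (3) are immediate. If $\tilde A$ is a lift of $A$, then $\lim d^{-n}\tilde A^n$ defines a monotone semiconjugacy from $A$ to $t\mapsto dt$. The set where it is locally constant is a proper open subset of $S^1$, and is a union of grand orbits. Grand orbits are dense, so this set is empty. This proves (2).

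Writing a nontrivial element of the stabilizer of $x$ in the form $(*)$ gives $A^mx=A^nx$ with $m\ne n$. If $x$ is periodic, it shows that the element is a power of the return germ, on either side of $x$. By (2) both return germs are repelling. In the hyperbolic case they are therefore equal. In the parabolic case they are inverse, and have derivative $1$. This proves (5).
\end{proof}

\section{Prescribing the degree}

We first lower the degree to $2$. Let $A$ be as in Proposition~\ref{cont}, of degree $\ell\ge3$. Choose a coordinate in which $A(t)=\ell t$ and $0$ is a cusp. The fixed points $0$ and $1/(\ell-1)$ cut the circle into arcs $L$ and $R$, and $A$ maps these homeomorphically onto the paths
$$L\to LRL,\qquad R\to R(LR)^{\ell-2}.$$
If $\ell>3$, the second path contains a subpath $LRL$. Shorten it to $L$ by composing $A|_R$ with $(A|_L)^{-1}$ there. Since $A|_L$ is unchanged, the new map still generates. Repeating this, we may assume that $R\to RLR$.

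Now form a circle $L_1R_1L_2R_2$ from two copies of each arc, and define
$$D:\quad L_1\to L_1R_1L_2,\qquad R_1\to R_2,\qquad L_2\to L_1,\qquad R_2\to R_1L_2R_2,$$
using $A$ on $L_1$ and $R_2$, and the identity on $R_1$ and $L_2$. The four images together go twice around, so $D$ is continuous of degree $2$. The two middle branches identify the copies, and the other two then give back $A$. So $D$ generates. Its unique fixed point is the first point of $L_1$, which is a cusp. By Corollary~\ref{circle} we may regard $D$ as a map of $S^1$. (If $\ell=2$ we simply take $D=A$.)

\vskip 12pt

Now we raise the degree again. By Lemma~\ref{auto}, a hyperbolic fixed point cannot be a break point. In view of (4), we must therefore keep such points out of the orbits of the break points. Note that a break point always has nontrivial stabilizer.

\begin{proposition}\label{degree}
For every $d\ge2$ there are a continuous generating map $A$ of degree $d$, and a finite union $O$ of $\Gamma$-orbits with nontrivial stabilizers, with the following properties. The set $O$ contains the cusps and the break points of $A$ and $D$, and every fixed point of $A$ in $O$ is a cusp.
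\end{proposition}

\begin{proof}
For $d=2$ take $A=D$. Otherwise use the coordinate in which $D(t)=2t$. Apply Lemma~\ref{insert} to $D$ with $x=1/4$ and $y=1/2$, and with a path $w$ which starts at $y$ and goes around $d-2$ times. Take $V$ so short that $x\notin V$. For each large $n$, formula $(**)$ gives a continuous generating map $A_n$ of degree $d$. The types of its break points are among those of $y$ and of the break points of $D$ and $\psi$. So we can choose $O$ independently of $n$.

A fixed point $u\ne0$ of $A_n$ lies in $J$, which is disjoint from $V$ for large $n$. Near $u$ we then have $A_n=\psi\kappa^{-n}D$. The point $\kappa^{-n}Du$ is bounded away from $y$, since $\psi$ takes it into $J$. In the round metric of $S^1$, the derivative of $\kappa^n$ tends to $0$ uniformly away from $y$. So the one-sided derivatives of $A_n$ at $u$ tend to infinity with $n$. By Lemma~\ref{auto} they are derivatives of a generator of the stabilizer of $u$, and such derivatives take only finitely many values on $O$. Thus $u\notin O$ for large $n$.
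\end{proof}

\section{Adding break points}

Fix $A$, $D$ and $O$ as in Proposition~\ref{degree}. The forward orbits of the break points of $A$ are finite, and give a Markov partition. Its arcs need not be maximal. To obtain (4) we conjugate $A$ by an element of $\mathrm{PW}(\Gamma)$, so that the break points themselves form a forward invariant set.

For $x\in O$ let $s_x$ be the generator of the stabilizer which contracts the right side of $x$. If $f$ is a continuous $\Gamma$-map with break points in $O$, define its {\em jump} $j_f:O\to\Z$ by $(f_{x^-})^{-1}f_{x^+}=s_x^{j_f(x)}$. The support of $j_f$ is the set of break points, and
$$j_{fg}=j_f\circ g+j_g .$$

\begin{lemma}\label{bump}
Let $p\in O$ and $k\ge1$, and let $U$ be an open arc to the right of $p$ and sufficiently close to it. Then there is $\beta\in\mathrm{PW}(\Gamma)$, supported between $p$ and a point of $U$, such that $j_\beta(p)=k$ and all other break points of $\beta$ are in $O\cap U$.
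\end{lemma}

\begin{proof}
Use the coordinate in which $D(t)=2t$, so that dyadic rationals are cusps. A map $t\mapsto2^at+b$ with $b$ dyadic is a branch of some $D^{-n}D^m$. It is therefore a $\Gamma$-map with break points in $O$. Since $D$ generates, $s_p^k$ has this form just to the right of $p$. Choose dyadic points $z'<z$ in $U$. Let $\beta$ be $s_p^k$ on $[p,z']$, and let it map $[z',z]$ onto $[s_p^kz',z]$ piecewise linearly, with dyadic break points and slopes which are powers of $2$ (see \cite{CFP}).
\end{proof}

From now on we use a coordinate in which $A(t)=dt$. The set $P$ of periodic points in $O$ is finite, since each orbit contains one cycle. Choose $\eps>0$ so small that the arcs $[p,p+\eps]$ for $p\in P$ are disjoint, that $A$ has no break point in any $(p,p+\eps]$, and that Lemma~\ref{bump} applies within these arcs for $k\le d+2$. Put
$$U(x,m)=(x+\eps d^{-m-1},\,x+\eps d^{-m}).$$

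For $p\in P$ and $1\le k\le d+2$, let $\beta_k(p,0)$ be given by Lemma~\ref{bump} with $U=U(p,0)$. Apply the lemma again, with disjoint supports, at every point of $U(p,0)$ which is a break point of one of these maps. The product is a map $\theta(p,0)$, compactly supported in $U(p,0)$, whose set $S(p,0)$ of break points contains all these points. Let $F\subset O$ be a finite forward invariant set which contains $P$, the sets $S(p,0)$, and the break points of $A$.

Let $N$ be a large odd integer. We consider the pairs $(x,m)$ with $0\le m\le N$ and $x\in A^{N-m}F$. For such a pair $p=A^mx$ is periodic, and if $x$ itself is not periodic then $m>N-|F|$. So for large $N$, the map $A^m$ takes $[x,x+\eps d^{-m}]$ onto $[p,p+\eps]$ by a single element of $\Gamma$. Pull back by this element to define $\beta_k(x,m)$, $\theta(x,m)$ and $S(x,m)\subset U(x,m)$. Then
$$A(S(x,m))=S(Ax,m-1)\quad\text{for }m\ge1 .$$
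The union of the $S(p,m)$ over all $p\in P$ and $m\ge0$ does not depend on $N$, and accumulates only on $P$. It follows that for large $N$,
\begin{itemize}
\item[(i)] the arc $(x,x+\eps d^{-m})$ misses $S(x',m')$ whenever $m'\le m$ and $(x',m')\ne(x,m)$; and
\item[(ii)] the arcs $(x,x+\eps d^{-N})$ miss $A^{-1}F$, which contains $F$.
\end{itemize}
In particular the sets $S(x,m)$ are pairwise disjoint.

Given a function $k:F\to\{1,\dots,d+2\}$, let $h$ be the product of the $\beta_{k(x)}(x,N)$ for $x\in F$, and of the $\theta(x,m)$ with $m$ odd and less than $N$. Factors with larger $m$ are applied first. By (i) and (ii), no factor moves a break point of a later factor. So $j_h$ is the sum of the jumps of the factors. The jump of $hAh^{-1}$ at $h(z)$ is
$$j(z)=j_A(z)+j_h(Az)-j_h(z).$$

We choose $k$ so that $j$ does not vanish on $A^{-1}F$. Extend $k$ by zero outside $F$. By (ii), the function $j_h-k$ on $A^{-1}F$ does not depend on $k$. If $z\in A^{-1}F$ is fixed, it is a cusp, and $j(z)=j_A(z)\ne0$ by Lemma~\ref{auto}. Otherwise the condition $j(z)\ne0$ forbids one value of $k(Az)-k(z)$. Each point of $F$ occurs in at most $d+1$ of these conditions. So we can satisfy them all by choosing the values of $k$ one at a time.

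Let $Z$ be the union of $F$, the sets $S(x,m)$ with $m<N$, and the break points of the $\beta_{k(x)}(x,N)$. This set is forward invariant, and contains the supports of $j_A$ and $j_h$. So $j$ is supported in $A^{-1}Z$. If $z\in Z$ is not in $A^{-1}F$, then neither $z$ nor $Az$ is in $F$, and $z\in S(x,m)$ for some $m\ge1$. In this case $j_A(z)=0$, while $j_h(z)\ne0$ exactly when $m$ is odd, and $j_h(Az)\ne0$ exactly when $m$ is even. Hence $j(z)\ne0$. We conclude that
$$Z\cup A^{-1}F\ \subset\ \operatorname{supp}j\ \subset\ A^{-1}Z .$$

So the break points of $hAh^{-1}$ form a forward invariant set, and each maximal arc is mapped homeomorphically onto a union of maximal arcs. This is condition (4). The map $hAh^{-1}$ is continuous, has degree $d$, and generates, so Lemma~\ref{auto} gives the other conditions. This proves Theorem A', and with it Theorem A.

\section{Examples}

\begin{example}
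The Hecke group of signature $(2,q,\infty)$ preserves a tessellation by ideal $q$-gons, and is transitive on oriented edges. So $Y_0$ is a single arc, and $B_0$ has $q-1$ branches, each of which is onto. Gluing the two ends already gives a continuous generating map of degree $q-1$, which Corollary~\ref{circle} carries to $S^1$.
\end{example}

\begin{example}
A once-punctured torus is glued from one ideal quadrilateral. There are four arcs $X_i$, indexed by $\Z/4$, and $B_0$ is the Bowen--Series map $X_i\to X_{i-1}X_iX_{i+1}$. It is discontinuous at all four vertices. Theorem A' replaces it by a continuous map of degree $2$, at the price of introducing break points which are not cusps.
\end{example}

This price must always be paid in positive genus.

\begin{proposition}
Suppose $\H^2/\Gamma$ has genus $g\ge1$. Then the break points of any mateable map for $\Gamma$ include endpoints of lifts of at least $2g-1$ distinct closed geodesics. In particular, the map is not $C^1$.
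\end{proposition}

\begin{proof}
Let $\Sigma$ be the closed surface underlying $\H^2/\Gamma$. Let $W$ be the quotient of $H_1(\Sigma;\Q)$ by the classes of the closed geodesics whose lifts end at break points. Adjacent pieces of the map differ by an element which fixes a break point, and parabolics vanish in $H_1(\Sigma;\Q)$. So all the pieces have the same image in $W$. They generate $\Gamma$, so $\dim W\le1$. Finally, a hyperbolic element has derivative different from $1$ at its fixed points.
\end{proof}

Our construction takes no care over the number of pieces, or over the geodesics which occur. This suggests two questions.

\begin{question}
Does a once-punctured surface of genus $g$ admit a mateable map with $O(g)$ pieces?
\end{question}

\begin{question}
Which finite sets of closed geodesics arise from the break points of a mateable map?
\end{question}

\end{document}
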